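\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{pro}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fr}[1]{{\mathfrak{#1}}}
\newcommand{\ev}{_{\bar 0}}
\newcommand{\od}{_{\bar 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}

\title{Maximal subalgebras of exceptional and Cartan type Lie superalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All the maximal subalgebras of the complex Lie superalgebras $D(2,1;\alpha)$, $G(3)$, $F(4)$, $W(n)$, $S(n)$, $\tilde S(n)$ and $H(n)$ are determined up to conjugacy, with no hypothesis of $\bZ$-homogeneity or semisimplicity. This solves one problem of Leites and Shchepochkina, and the finite dimensional case of another.
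\end{abstract}

\section{Introduction.}

The finite dimensional simple complex Lie superalgebras have been known since the work of V.~Kac in 1977 \cite{Kac}. Apart from the Lie algebras, they are the matrix series $\fr{sl}$, $\fr{psl}$, $\fr{osp}$, $\fr{spe}$, $\fr{psq}$, the exceptional superalgebras $D(2,1;\alpha)$, $G(3)$, $F(4)$, and four series of Cartan type.

Their maximal subalgebras are less well understood. For Lie algebras the classification was completed by E.~Dynkin \cite{Dy}, and I.~Shchepochkina \cite{Sh} carried his approach over to the matrix series. J.~Van der Jeugt \cite{VdJ} listed maximal semisimple subalgebras of the exceptional superalgebras. Recently D.~Leites and I.~Shchepochkina \cite{LS} described the maximal $\bZ$-graded subalgebras of simple Lie superalgebras of vector fields (see \cite{BLLM} for prime characteristic). D.~Leites and O.~Lozhechnyk \cite{LL} did the same for a number of gradings of the exceptional superalgebras, and showed that most of the subalgebras so obtained are maximal.

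The first two open problems in \cite{LS} ask for the removal of the grading. The first is to describe all the maximal subalgebras of the three exceptional superalgebras, and the second is to describe the inhomogeneous maximal subalgebras of the superalgebras of vector fields. We solve the first problem, and the second in finite dimension. The matrix series and the infinite dimensional case are not treated.

The method has a parallel in the work of A.~Elduque, J.~Laliena and S.~Sacrist\'an on Jordan superalgebras \cite{ELS}, which builds on that of M.~Racine \cite{Ra}. There, a subalgebra $B$ is studied through the associative subalgebra $B'$ that it generates in a simple associative superalgebra $A$. If $B'\ne A$, then $B$ is read off from the maximal subalgebras of $A$, with or without involution. If $B'=A$, structure theory and the modules for $\fr{osp}(1|2)$ take over. Our superalgebras are not defined by an associative superalgebra, so one has to be chosen. For Cartan type we take the endomorphisms of the tangent space at the origin. This works because that space is purely odd, which makes every invariant subspace integrable. In the exceptional cases we take the endomorphisms of the adjoint module, and use the radical of $B'$.

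\medskip

\emph{Throughout, the ground field is $\bC$, superalgebras are finite dimensional, and subalgebras, ideals and modules are $\bZ_2$-graded.}

\medskip

We now fix models. Let $E$ be a plane with basis $e_+,e_-$ and an alternating form with $\langle e_+,e_-\rangle=1$.Put $\gamma_{a,b}=\langle a,\cdot\rangle b+\langle b,\cdot\rangle a\in\fr{sl}(E)$, and define $h\in\fr{sl}(E)$ by $he_\pm=\pm e_\pm$. The irreducible $\fr{sl}_2$-module of dimension $k$ is written $[k]$.

\begin{enumerate}
\item[1)] $L=D(2,1;\alpha)$. Here $L\ev=\fr a_1\oplus\fr a_2\oplus\fr a_3$ with $\fr a_i=\fr{sl}(E)$, and $L\od=E\otimes E\otimes E$. For $\{i,j,k\}=\{1,2,3\}$, the component in $\fr a_i$ of $[a_1\otimes a_2\otimes a_3,b_1\otimes b_2\otimes b_3]$ is
\begin{equation}\label{eq:D}
\sigma_i\langle a_j,b_j\rangle\langle a_k,b_k\rangle\gamma_{a_i,b_i},
\end{equation}
where the $\sigma_i$ are nonzero, $\sigma_1+\sigma_2+\sigma_3=0$ and $\alpha=\sigma_3/\sigma_2$.

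\item[2)] $L=G(3)$ or $F(4)$. Here $L\ev=\fr a\oplus\fr s$ with $\fr a=\fr{sl}(E)$, and $L\od=E\otimes U$. In the first case $\fr s=G_2$ and $\dim U=7$. In the second $\fr s=\fr{so}_7$ and $U$ is the spin module. For an invariant symmetric form $(\ ,\ )$ on $U$ and an alternating map $d\colon U\times U\to\fr s$,
\begin{equation}\label{eq:GF}
[a\otimes u,b\otimes v]=(u,v)\gamma_{a,b}+\langle a,b\rangle d_{u,v}.
\end{equation}
Let $r$ be the rank of $\fr s$. The weights of $E$ are $\pm\delta$. The nonzero weights of $U$ are $\pm\mu_0,\dots,\pm\mu_r$, the $\mu_i$ being the vertices of a regular simplex centered at $0$. The roots of $\fr s$ are $\mu_i-\mu_j$ (long) and $\pm(\mu_i+\mu_j)$ (short), $i\neq j$.

\item[3)] $W(n)=\Der\Lambda$, where $\Lambda=\Lambda(n)$ is the Grassmann algebra on $\xi_1,\dots,\xi_n$. Any $n$ odd generators of $\Lambda$ are called \emph{coordinates}. A \emph{volume form} is $fv$, where $v$ is the Berezin volume element and $f$ is even and invertible. The annihilator of $v$ is $S(n)$. For even $n$, the annihilator of $(1+\xi_1\cdots\xi_n)v$ is $\tilde S(n)$.

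\item[4)] $\tilde H(n)=\Lambda/\bC$ consists of the derivations $\{f,\cdot\}$ for the Poisson bracket with $\{\xi_i,\xi_j\}=\delta_{ij}$. Its derived subalgebra $H(n)$ is given by $\int fv=0$.
\end{enumerate}

The superalgebras \emph{of Cartan type} are $W(n)$ for $n\ge3$, $S(n)$ and $\tilde S(n)$ for $n\ge4$, and $H(n)$ for $n\ge5$. For them, conjugacy refers to the automorphisms of $\Lambda$ that normalize $L$. For the exceptional superalgebras it refers to the connected group with Lie algebra $\ad L\ev$.

It turns out that $D(2,1;\alpha)$, $G(3)$ and $F(4)$ have exactly $11$, $12$ and $15$ classes of maximal subalgebras (Theorems \ref{th:D} and \ref{th:GF}). We claim no novelty for the individual members of these three lists (see \cite{VdJ,LL}); the point is that there are no others. For Cartan type (Theorems \ref{th:WS} and \ref{th:H}) there are maximal subalgebras which are not homogeneous for the standard grading in any coordinates, such as $G(3)\subset S(14)$, $F(4)\subset S(16)$ and the continuous family $D(2,1;\alpha)\subset S(8)$.

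Section 2 reduces the exceptional case to direct sums of simple superalgebras, and Section 3 completes it. Section 4 applies the envelope to subalgebras of $W(n)$. The lists for Cartan type are obtained in Sections 5 and 6.

\section{Parabolic subalgebras.}

In this section and the next, $L$ is exceptional. We use the following facts \cite{Kac,Mu}.
\begin{itemize}
\item $L$ has a nondegenerate even invariant form $(\ |\ )$.
\item The root spaces for a Cartan subalgebra $\fr t$ are one dimensional, and $[L_\beta,L_{\beta'}]=L_{\beta+\beta'}$ if $\beta,\beta',\beta+\beta'$ are roots.
\item The simple roots of a positive system are linearly independent, and their root spaces generate the positive part. Replacing an odd simple root $\beta$ with $[L_\beta,L_\beta]=0$ by $-\beta$ gives another positive system (odd reflection).
\item A Lie superalgebra is solvable if its even part is.
\end{itemize}

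The groups $G_2$ and $\mathrm{Spin}_7$ are transitive on the nonzero vectors of $U$ of any given norm, so $\fr su=u^\perp$ for $u\ne0$. By invariance of the form, $d_{u,v}=0$ means $(\fr su,v)=0$, so it forces $u,v$ to be dependent. Hence
\begin{equation}\label{eq:pure}
x\in L\od,\ [x,x]=0\quad\Longrightarrow\quad x=a\otimes u\ \text{ for some } a\in E.
\end{equation}
In $D(2,1;\alpha)$ this holds for at least one of the three factors $E$. Indeed, the two slices of $x$ along the first factor span a totally isotropic subspace of $E\otimes E$, and such a subspace lies in some $a\otimes E$ or $E\otimes a$.

As $L\od$ is irreducible, $L\ev$ is maximal. Let $B$ be any other maximal subalgebra. Then $0\ne B\od\ne L\od$, and $B\ev$ is the full stabilizer of $B\od$ in $L\ev$, so it is algebraic. Also, $B$ is the normalizer of each of its nonzero ideals. Let $B'\subseteq\End(L)$ be the unital associative algebra generated by $\ad B$, and consider the ideals
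\[
R=B\cap B^\perp,\qquad N=\{x\in R:\ad x\in\rad B'\}.
\]
Thus $N$ kills every composition factor of the $B$-module $L$. By Engel's theorem, it contains every ideal of $B$ inside $R$ whose even elements are $\ad$-nilpotent on $L$.

For a semisimple $0\ne z\in L\ev$ with real eigenvalues, the \emph{parabolic subalgebra} $\fr p(z)$ is the sum of the eigenspaces of $\ad z$ with eigenvalue $\ge0$.

\begin{lemma}\label{le:z}
Suppose that $z\in B\ev$ acts nilpotently on $B/N$, but not on $L$. Then $B$ is parabolic.
\end{lemma}
\begin{proof}
Replace $z$ by its semisimple part, so that $[z,B]\subseteq N$. We use the Weisfeiler filtration. Put $L^0=B$, choose a $B$-submodule $L^{-1}\supset B$ with $L^{-1}/B$ irreducible, and set
\begin{align*}
L^{-k-1}&=L^{-k}+[L^{-1},L^{-k}]&&(k\ge1),\\
L^{k+1}&=\{x\in L^k:[x,L^{-1}]\subseteq L^k\}&&(k\ge0).
\end{align*}
The union is $L$ by maximality, and the intersection is $0$ by simplicity. Since $N$ kills $X=L^{-1}/B$, Schur's lemma shows that $z$ acts on $X$ as a scalar $-c$.

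Now $L^{-k}/L^{-k+1}$ is a quotient of $X^{\otimes k}$ for $k\geq1$, and $L^k/L^{k+1}$ embeds in $\Hom(X,L^{k-1}/L^k)$ for $k\ge0$. So $z$ acts as $kc$ on $L^k/L^{k+1}$ for all $k$. Hence $c\ne0$ and $B=\fr p(z/c)$.
\end{proof}

The next proof adapts the classical one of Morozov's theorem \cite[\S10]{Bou}. For its last step compare \cite{DFG}.

\begin{pro}\label{pr:Morozov}
If $R$ is nonzero and solvable, then $B$ is parabolic.
\end{pro}
\begin{proof}
If $N\ne R$, there is an ideal $I$ of $B$ with $N\subsetneq I\subseteq R$ and $[I,I]\subseteq N$. Some $z\in I\ev$ is not $\ad$-nilpotent, and $[z,[z,B]]\subseteq N$, so Lemma \ref{le:z} applies.

Let $N=R$. If $B\ne R^\perp$, there is a homogeneous $x\in R^\perp\setminus B$ with $[x,R]\subseteq B$. Since $([x,R]\,|\,B)=(x\,|\,[R,B])=0$, the element $x$ normalizes $R$, which is absurd. So $B=R^\perp$. As $R\ev$ lies in the nilradical of a Borel subalgebra $\fr b\supset\fr t$ of $L\ev$, we get $\fr b\subseteq B$. Moreover, $L_\beta\not\subseteq B$ if and only if $L_{-\beta}\subseteq R$.

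Among the positive systems containing the roots of $\fr b$, choose one with as many roots of $B$ as possible. Suppose that a simple root $\beta$ is not a root of $B$. Then $\beta$ is odd and $L_{-\beta}\subseteq R$, so $[L_{-\beta},L_{-\beta}]\subseteq\fr b$ is zero. The odd reflection at $\beta$ contradicts our choice. Hence all positive roots are roots of $B$.

As $B\ne L$, some simple root $\beta$ has $L_{-\beta}\not\subseteq B$. The ideal $R$ then contains $L_\beta$, and with it all the positive root spaces in which $\beta$ occurs. So $B=R^\perp\subseteq\fr p(z)$, where $z\in\fr t$ takes the value $1$ on $\beta$ and $0$ on the other simple roots.
\end{proof}

\begin{pro}\label{pr:sum}
If $R=0$, then $B\ev$ acts completely reducibly on $L$, and $B$ is an orthogonal direct sum of simple ideals, each of which is a Lie algebra or is basic classical.
\end{pro}
\begin{proof}
On $L\ev$ the form is a linear combination of trace forms, so $R$ contains the unipotent radical of $B\ev$. This gives the first assertion. Also, $B$ is not parabolic.

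Let $I$ be an abelian ideal of $B$. The elements of $I\ev$ are semisimple and act nilpotently on $B$, so $I\ev=0$ by Lemma \ref{le:z}. Then $[I,B\od]=0$, and $([B\ev,I]\,|\,B\od)=0$ shows that $I$ is central. If $0\ne x\in I$, then \eqref{eq:pure} provides $z\in L\ev$ with $[z,x]=x$. This $z$ normalizes $\bC x$, so it lies in $B$, a contradiction.

Thus $B$ has no nonzero abelian ideal. A totally isotropic ideal is abelian, so every minimal ideal is nondegenerate and is a simple direct summand. Kac's list gives the rest.
\end{proof}

\begin{pro}\label{pr:par}
The classes of parabolic maximal subalgebras are represented, without repetition, by $\fr p(z)$ for the following $z$.
\begin{enumerate}
\item[{\rm (i)}] In $D(2,1;\alpha)$: $h_i$ and $h_i+h_j$ ($i<j$), where $h_i$ is the copy of $h$ in $\fr a_i$. This gives six classes.
\item[{\rm (ii)}] In $G(3)$: $h$; $\omega_1+th$ ($t=0,1,2$); and $\omega_2+th$ ($t=0,1$). Here $\omega_1,\omega_2$ are the fundamental coweights dual to the short and the long simple root. This gives six classes.
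\item[{\rm (iii)}] In $F(4)$, using the standard coordinates for $\fr{so}_7$: $h$; $(2,1,1)$; $(2,0,0)+th$ and $(1,1,0)+th$ ($t=0,1$); and $(2,2,2)+th$ ($t=0,1,3$). This gives nine classes.
\end{enumerate}
\end{pro}
\begin{proof}
Let $z\in\fr t$. If a maximal subalgebra $B$ contains $\fr p(z)$, then $R=B^\perp\subseteq\fr p(z)^\perp$ is nonzero and nilpotent. So $B=\fr p(z')$, and we may take $z'\in\fr t$ by conjugacy of maximal tori in $B\ev$. The inclusion means that $z'$ lies in the closure of the face of $z$ in the arrangement of root hyperplanes. Hence $\fr p(z)$ is maximal if and only if the roots vanishing on $z$ span a hyperplane. Each class has exactly one member containing a given Borel subalgebra of $L\ev$, so we need the dominant rays with this property. Item (i) is immediate.

Otherwise write $z=y+th$ with $0\ne y\in\fr s$ dominant and $t\ge0$. Two distinct weights of $U$ which are not opposite differ by a root of $\fr s$. So for $t>0$ the condition says that $y$ is a multiple of a fundamental coweight and that $t$ is an eigenvalue of $y$ on $U$. For $t=0$ it says that $\bC y$ is cut out by roots of $\fr s$ and weights of $U$. Besides the fundamental coweights, this allows only the ray $y_1=y_2+y_3$, $y_2=y_3$ in $\fr{so}_7$.
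\end{proof}

\section{Maximal subalgebras of the exceptional superalgebras.}

Let $B$ be maximal, different from $L\ev$, and not parabolic.

\subsection{$L=D(2,1;\alpha)$.}

Let $\fr d_{jk}$ be the diagonal of $\fr a_j\oplus\fr a_k$, and $\Delta$ the diagonal of $L\ev$. We claim that $B\supseteq\Delta$ after conjugation.

On $\fr a_i$ the invariant form is $\sigma_i^{-1}$ times the trace form, up to a common factor, and $\sigma_j^{-1}+\sigma_k^{-1}\ne0$. So a totally isotropic simple subalgebra of $L\ev$ is conjugate to $\Delta$. By Proposition \ref{pr:Morozov}, this proves the claim if $R\ne0$.

Let $R=0$. If $\fr a_i\subseteq B$, then $B\od=E\otimes Y$ for a nondegenerate subspace $Y$ of $E\otimes E$, and $B\ev=\fr a_i\oplus\fr{so}(Y)\oplus\fr{so}(Y^\perp)$. Here $\dim Y\ne2$ because $B$ has no center, so $B\ev$ is conjugate to $\fr a_i\oplus\fr d_{jk}$. If $B$ contains no $\fr a_i$, then $[B\ev,B\ev]$ is conjugate to $\Delta$ or to some $\fr d_{jk}$. In the second case $B$ would be $\fr{osp}(1|2)$ or $\fr{sl}(2|1)$, but $[2]$ does not occur in the $\fr d_{jk}$-module $L\od$. The claim follows.

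Now let $M$ be any proper subalgebra with $\Delta\subseteq M$ and $M\od\ne0$. There are two cases.

\smallskip
\noindent\textbf{a)}\quad $M\ev=\fr a_i\oplus\fr d_{jk}$. Then $M\od$ is $E\otimes\bigwedge^2E$ or $E\otimes S^2E$. The first always generates a subalgebra $\fr o_i\cong\fr{osp}(1|2)$, with even part $\fr a_i$, which commutes with $\fr d_{jk}$. By \eqref{eq:D}, the second occurs exactly when $\sigma_j=\sigma_k$, and gives $\fr{osp}(3|2)\subset\fr{osp}(4|2)$.

\smallskip
\noindent\textbf{b)}\quad $M\ev=\Delta$. Here $L\od=[4]\oplus[2]\oplus[2]$. Since $[e_+^{\otimes3},e_-^{\otimes3}]=(\sigma_i\gamma_{e_+,e_-})_i\notin\Delta$, the summand $[4]$ is not in $M$. A highest weight vector of $M\od$ is therefore
\[
x=c_1\,e_-\otimes e_+\otimes e_++c_2\,e_+\otimes e_-\otimes e_++c_3\,e_+\otimes e_+\otimes e_-,
\]
with $c_1+c_2+c_3=0$. The condition $[x,x]\in\Delta$ reads $\sigma_1c_2c_3=\sigma_2c_1c_3=\sigma_3c_1c_2$. So $(c_i)$ is proportional to $(\sigma_i)$, and $[x,x]\neq0$. Since $S^2[2]$ is irreducible, this vector does give a subalgebra $\fr o_\Delta\cong\fr{osp}(1|2)$. It is never contained in $\fr o_i\oplus\fr d_{jk}$, and it is contained in $\fr{osp}(3|2)$ whenever the latter occurs.

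\smallskip
We have proved:

\begin{theo}\label{th:D}
$D(2,1;\alpha)$ has exactly eleven conjugacy classes of maximal subalgebras:
\begin{enumerate}
\item[{\rm (i)}] the even part and the six parabolic classes;
\item[{\rm (ii)}] the three subalgebras $\fr o_i\oplus\fr d_{jk}\cong\fr{osp}(1|2)\oplus\fr{sl}_2$;
\item[{\rm (iii)}] $\fr{osp}(3|2)$ if $\alpha\in\{1,-2,-\frac12\}$, and $\fr o_\Delta\cong\fr{osp}(1|2)$ otherwise.
\end{enumerate}
\end{theo}

\subsection{$L=G(3)$ or $F(4)$, and $B$ has isotropic roots.}

Normalize the form by $(\mu_i|\mu_i)=1=-(\delta|\delta)$. It has signature $(r,1)$ on the real span of the roots, and $(h|h)=-1$. The coroot $h'$ of any $\fr{sl}_2\subset\fr s$ has Dynkin index at least one, so $(h'|h')\ge4/(2+2/r)>1$. Hence the coroot of every $\fr{sl}_2\subset L\ev$ other than $\fr a$ has positive norm. In particular $R\ev$ is solvable. So $R=0$, and Proposition \ref{pr:sum} applies, whether or not $B$ has isotropic roots.

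Let $\fr t'\subseteq\fr t$ be a Cartan subalgebra of $B\ev$. Being algebraic, it is defined over the reals, and so are its intersections with the simple ideals of $B$. Assume that a simple ideal $I$ has an isotropic root.

\begin{lemma}\label{le:regular}
We have $h\in I$ and $\fr t\subseteq B$.
\end{lemma}
\begin{proof}
If $\fr a\subseteq B$, then $\fr a\subseteq I$, since it is a simple ideal of $B\ev$ acting nontrivially on $I\od$. Let $\fr a\not\subseteq B$. If the projection of $B\ev$ on $\fr a$ were $0$ or $\fr a$, the form would be positive definite on the real part of $\fr t'$, by the remark above. So the projection is $\bC h$, and $h$ centralizes $B\ev$. By \eqref{eq:pure}, each isotropic root vector of $I$ is of the form $e_\pm\otimes u$. These vectors generate the $B\ev$-module $I\od$, so $h$ normalizes $I$ and lies in $B$. The Cartan subalgebras of the other ideals are positive definite, by the signature. So those ideals are Lie algebras or $\fr{osp}(1|2k)$, and have semisimple even part. Hence $h\in I$.

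An odd root of $I$ is, up to sign, $\delta+\bar\nu$, where $\bar\nu$ is the orthogonal projection on $\fr t'\cap I$ of a weight $\nu$ of $U$. If it is isotropic, then $(\bar\nu|\bar\nu)=1$, which forces $\nu=\bar\nu$. If it is not, its double is a root of $I$ whose root vector lies in $\fr a$, so $\bar\nu=0$. Then $\nu$ is orthogonal to some $\mu_i$, by the previous case, whence $\nu=0$. So $I\od$ is a sum of root spaces of $L$, and $\fr t$ normalizes $I$.
\end{proof}

Put $\Sigma=\{\nu:L_{\delta+\nu}\subseteq I\}$. This set determines $I$, and $B$ is the sum of $I$ and its centralizer.

If $\fr a\not\subseteq I$, then $\Sigma\cap-\Sigma=\emptyset$. The center of $I\ev$ is $\bC h$, so $I\ev\cap\fr s$ is semisimple and the elements of $\Sigma$ add up to $0$. Hence $\Sigma=\pm\{\mu_0,\dots,\mu_r\}$, and the Weyl group exchanges the two signs. We get $B=I\cong\fr{sl}(r+1|1)$.

If $\fr a\subseteq I$, then $\Sigma=-\Sigma$. Suppose that $\Sigma$ contains $\pm\mu_0,\pm\mu_1$. Then $\pm(\mu_0+\mu_1)$ are roots of $I$, and any further weight in $\Sigma$ brings in all the weights of $U$. Up to the Weyl group, the remaining cases are:
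\[
\begin{array}{c|c|c}
\Sigma&G(3)&F(4)\\ \hline
\pm\mu_0&\fr{sl}(2|1)\oplus\fr{sl}_2&\fr{sl}(2|1)\oplus\fr{sl}_3\\
0,\pm\mu_0&\fr{osp}(3|2)\oplus\fr{sl}_2&\\
\pm\mu_0,\pm\mu_1&D(2,1;3)&D(2,1;2)\oplus\fr{sl}_2
\end{array}
\]
The second summands come from the roots of $\fr s$ orthogonal to $\Sigma$. For $G(3)$ the first entry is contained in the second, and is discarded.

\subsection{$L=G(3)$ or $F(4)$, and $B$ has no isotropic roots.}

Now $B$ has an ideal $I\cong\fr{osp}(1|2k)$. If $k\ge2$, then $L=F(4)$ and $I\ev=\fr{so}_5\subset\fr{so}_7$. Then $U=\bC^4\otimes\bC^2$ and $I\od=\bC^4\otimes\phi$, where $\phi\in E\otimes\bC^2$ has rank two because $I\od$ is nondegenerate. The centralizer of $I$ is the annihilator of $\phi$ in $\fr a\oplus\fr{so}_2$. It has dimension one, against Proposition \ref{pr:sum}. Hence $k=1$.

\begin{lemma}\label{le:classes}
There are at most five classes of subalgebras $\fr{osp}(1|2)$ in $G(3)$, and at most four in $F(4)$.
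\end{lemma}
\begin{proof}
Such a subalgebra is determined up to conjugacy by any of its odd elements $x\ne0$. This is Kostant's argument (see \cite{EAS}), which we recall. The subalgebra is generated by $x$ and an odd $y$ such that $k=[x,y]$ has eigenvalues $1,-1$ on $x,y$. Let $y',k'$ belong to a second subalgebra. Then $k'-k$ lies in $\fr u=\ker\ad x\cap[x,L\od]$, on which $\ad k$ has positive eigenvalues. Conjugating by $\exp\ad\fr u$ we may take $k'=k$. Then $y'-y$ is killed by $x$ and has weight $-1$, so it is zero.

Write $x=e_+\otimes u+e_-\otimes v$. The span of $u,v$ determines $\bC x$ up to $SL(E)$. Since $[x,x]$ is nonzero and nilpotent, \eqref{eq:GF} shows that this span is a nonisotropic line or a degenerate plane. The nonisotropic lines form one orbit.

A plane of rank one is spanned by a unit vector $v$ and an isotropic line in $v^\perp$. In $\mathrm{Spin}_7$ the stabilizer $G_2$ of $v$ is transitive on these lines. In $G_2$ the stabilizer $SL_3$ has three orbits on the isotropic lines of $\bC^3\oplus(\bC^3)^*$, and an element sending $v$ to $-v$ exchanges two of them. So there are at most one and two orbits, respectively.

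Finally, there are at most two orbits of totally isotropic planes. We may assume that the plane contains a vector $u$ of weight $\mu_0$, so that it is a point of a quadric $Q\subset\mathbb P(u^\perp/u)$. Let $P$ be the stabilizer of $\bC u$, and let $Y$ be spanned by the weights $-\mu_1,\dots,-\mu_r$. A Levi factor of $P$ is transitive on $\mathbb P(Y)$ and on $\mathbb P(Y^*)$. The set $Q\setminus\mathbb P(Y)$ fibres over $\mathbb P(Y^*)$ in affine planes. The unipotent radical of $P$ moves the point of weight $\mu_1$ in two independent directions, of weights $-\mu_2,0$ for $r=2$ and $-\mu_2,-\mu_3$ for $r=3$. Its orbits in a fibre are closed, so it is transitive there.
\end{proof}

Let $D$ be the simple subalgebra given by $\Sigma=\{\pm\mu_0,\pm\mu_1\}$. Then $D\ev=\fr a\oplus\fr l\oplus\fr m$, where $\fr l$ and $\fr m$ belong to the roots $\mu_0-\mu_1$ and $\mu_0+\mu_1$. The centralizer $\fr l'$ of $D$ is $0$ in $G(3)$ and $\fr{sl}_2$ in $F(4)$. Writing $D\ev$-modules by the dimensions of their factors,
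\[
\begin{array}{lll}
G(3):&L\ev=D\ev\oplus(1,2,4),&L\od=(2,2,2)\oplus(2,1,3),\\
F(4):&L\ev=D\ev\oplus\fr l'\oplus(1,2,3)\otimes\bC^2,&L\od=(2,2,2)\oplus(2,1,2)\otimes\bC^2,
\end{array}
\]
with $\fr l'$ acting on $\bC^2$. Subsection 3.1 gives four copies $\fr o_{\fr a},\fr o_{\fr l},\fr o_{\fr m},\fr o_\Delta$ of $\fr{osp}(1|2)$ in $D$, indexed by their even parts.

Finite dimensional $\fr{osp}(1|2)$-modules are completely reducible \cite{Mu}. Up to parity, the irreducible ones are $V(m)=[m+1]\oplus[m]$, with summands of opposite parities (see \cite[Section 3]{ELS}). So the centralizer $C$ of a copy of $\fr{osp}(1|2)$ satisfies
\[
\dim C_i=m_1(L_i)-m_2(L_{i+1})+m_3(L_i)-\cdots\qquad(i\in\bZ_2),
\]
where $m_k$ is the multiplicity of $[k]$. The resulting values of $\dim C$ are
\[
\begin{array}{c|cccc}
&\fr o_{\fr a}&\fr o_{\fr l}&\fr o_{\fr m}&\fr o_\Delta\\ \hline
G(3)&8|0&3|2&3|0&0|0\\
F(4)&14|0&6|2&6|0&3|0
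\end{array}
\]
In particular the four classes are distinct. In the last two columns the centralizer in $D\oplus\fr l'$ already has the stated dimension. So the normalizer lies properly in $D\oplus\fr l'$ and is not maximal.

For $\fr o_{\fr a}$, the centralizer is the annihilator in $\fr s$ of a unit vector. This gives $\fr{osp}(1|2)\oplus\fr{sl}_3\subset G(3)$, which has full rank, and $\fr{osp}(1|2)\oplus G_2\subset F(4)$, whose complement is $V(1)\otimes\bC^7$.

For $\fr o_{\fr l}$, we get $C\ev=\fr d\oplus\fr l'$, where $\fr d$ is the diagonal of $\fr a\oplus\fr m$. The form is nondegenerate on $C$. The complement of $\fr o_{\fr l}\oplus C$ is $V(1)\otimes Z$, and the $C$-module $Z$ is read off from the multiplicity space of $[2]$ for $\fr l$.
\begin{itemize}
\item In $G(3)$, $C\od$ is the $\fr d$-submodule $[2]$ of $(2,1,3)$. So $C\cong\fr{osp}(1|2)$, and $Z=[4]\oplus[3]=V(3)$. As $\fr d$ is conjugate to none of $\fr a,\fr l,\fr m,\Delta$, the subalgebra $C$ represents the fifth class in Lemma \ref{le:classes}. Its normalizer contains $\fr o_{\fr l}\oplus C$.
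\item In $F(4)$, $C\od$ is the space of $\fr d$-invariants of $(2,1,2)\otimes\bC^2$. So $C\cong\fr{osp}(1|2)\oplus\fr d$, and $Z=V(1)\otimes[3]$.
\end{itemize}

\begin{theo}\label{th:GF}
Up to conjugacy, the maximal subalgebras of $G(3)$ and $F(4)$ are the even part, the parabolic subalgebras of Proposition \ref{pr:par}, and the following ones:
\[
\begin{array}{l|l}
G(3)&F(4)\\ \hline
\fr{sl}(3|1)&\fr{sl}(4|1)\\
D(2,1;3)&D(2,1;2)\oplus\fr{sl}_2\\
\fr{osp}(3|2)\oplus\fr{sl}_2&\fr{sl}(2|1)\oplus\fr{sl}_3\\
\fr{osp}(1|2)\oplus\fr{sl}_3&\fr{osp}(1|2)\oplus G_2\\
\fr{osp}(1|2)\oplus\fr{osp}(1|2)&\fr{osp}(1|2)\oplus\fr{osp}(1|2)\oplus\fr{sl}_2
\end{array}
\]
There are twelve classes in $G(3)$ and fifteen in $F(4)$.
\end{theo}
\begin{proof}
We have shown that every maximal subalgebra is listed. The three entries that are not of full rank have irreducible complements, so they are maximal. The roots of each other entry form a symmetric set spanning $\fr t^*$, so it lies in no parabolic subalgebra. It could therefore only be contained in a conjugate of another entry of full rank.

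In $G(3)$ these have dimensions $9|6$, $9|8$, $9|6$ and $11|2$, and $D\od$ is irreducible under $D\ev$. In $F(4)$ the dimensions are $16|8$, $12|8$ and $12|4$. The last two contain $\fr a$ while the first does not, and their even parts are not isomorphic. So there are no inclusions.
\end{proof}

\section{Transitive subalgebras.}

Filter $W=W(n)$ by $W_{(k)}=\{x:x\Lambda\subseteq(\xi_1,\dots,\xi_n)^{k+1}\}$, and let $T=W/W_{(0)}$, a purely odd space. For a subalgebra $B$ put $B_{(0)}=B\cap W_{(0)}$, which contains $B\ev$, and view $\gr B$ inside $W$. We call $B$ \emph{transitive} if $\gr_{-1}B=T$. From now on $A=\End(T)$, and $B'$ is the unital subalgebra of $A$ generated by $\gr_0B$. If $B$ is transitive and $B'=A$, we call it \emph{primitive}.

These facts from \cite[Chapters 3 and 5]{Kac} will be used.
\begin{itemize}
\item $\gr\tilde S(n)=S(n)$. For $L$ of Cartan type, $\gr_1L=[\gr_{-1}L,\gr_2L]$, and this space generates the positive part of $\gr L$.
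\item $\gr_1S(n)$ and $\gr_1W(n)/\gr_1S(n)$ are irreducible under $\fr{sl}_n$. The module $\gr_1H(n)=\Lambda^3$ is irreducible under $\fr{so}_n$, except that it splits in two nonisomorphic halves for $n=6$.
\item The outer derivations of the simple Lie superalgebras are: a grading derivation for $\fr{psl}(p|p)$ ($p\geq3$), $\fr{spe}(k)$ and $S(n)$; a grading derivation and $\tilde H(n)/H(n)$ for $H(n)$; an $\fr{sl}_2$ for $\fr{psl}(2|2)$; and one odd derivation for $\fr{psq}(k)$, with $\Der\fr{psq}(k)=\fr{pq}(k)=\fr q(k)/\bC1$.
\item Darboux's theorem: a nondegenerate even Poisson bracket on $\Lambda$ is constant in suitable coordinates.
\end{itemize}

We also need the realization theorem (see \cite{Bl} and \cite[Chapter I]{Sch}).

\begin{theo}\label{th:real}\emph{(Guillemin, Sternberg, Blattner)}
Let $C\supseteq B\ev$ be a subalgebra of codimension $k$ of a Lie superalgebra $B$. Then $\mathcal O(B,C)=\Hom_{U(C)}(U(B),\bC)$ is a Grassmann algebra on $k$ generators, on which $B$ acts transitively with isotropy $C$. If $B$ acts on $\Lambda$ with isotropy $C$, the natural homomorphism $\Lambda\to\mathcal O(B,C)$ is onto. If the action is transitive, it is bijective, and every free $\Lambda$-module of finite rank with a compatible action of $B$ is coinduced from its fibre at the origin.
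\end{theo}

So a transitive $B\subseteq W$ is determined, up to a change of coordinates, by the pair $(B,B_{(0)})$. Its invariant tensor fields correspond bijectively to the $B_{(0)}$-invariant tensors at the origin. In particular, if $\gr_0B\subseteq\fr{sl}(T)$, then $B$ kills a volume form, unique up to a scalar. If $\gr_0B\subseteq\fr{so}(T)$, then $B$ kills a nondegenerate even $2$-form. The differential of this form is invariant, and vanishes at the origin by parity, so it is zero. Hence $B\subseteq\tilde H(n)$ in suitable coordinates.

A \emph{coordinate ideal} is generated by a nonempty part of a system of coordinates. A \emph{coordinate subalgebra} is generated by $1$ and a nonempty proper part.

\begin{lemma}\label{le:red}
Let $B$ be a subalgebra of $W$.
\begin{enumerate}
\item[{\rm (i)}] If $B$ is intransitive, its largest proper invariant ideal $J$ is a coordinate ideal, and $B$ is transitive on $\Lambda/J$. Any subalgebra containing $B$, with the same $\gr_{-1}$, preserves $J$.
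\item[{\rm (ii)}] If $B$ is transitive, the $B'$-invariant subspaces $0\ne T_1\ne T$ correspond bijectively to the invariant coordinate subalgebras, $T_1$ being the common kernel of the differentials of the generators.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $J$ is the kernel of $\Lambda\to\mathcal O(B,B_{(0)})$. The ideal attached to the larger subalgebra is contained in $J$ and has the same codimension.

In (ii), the preimage $C$ of $T_1$ in $B$ is a subalgebra, because the bracket of two odd elements lies in $B\ev\subseteq B_{(0)}$. Then $\mathcal O(B,C)\subset\mathcal O(B,B_{(0)})=\Lambda$ is as required. Conversely, $B$ acts on any invariant coordinate subalgebra with kernel $T_1$ transitively and with isotropy $C$, so that subalgebra is $\mathcal O(B,C)$.
\end{proof}

By Burnside's theorem, this lemma covers every subalgebra that is not primitive. The $\bZ$-graded case of the next result is \cite[Theorem 4]{Kac}.

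\begin{pro}\label{pr:prim}
A primitive subalgebra $B\subseteq W(n)$ has a transitive ideal $I$ of one of the following types.
\begin{enumerate}
\item[{\rm (a)}] $I$ is abelian, and $B\subseteq T\rtimes\fr{gl}(T)$ in suitable coordinates.
\item[{\rm (b)}] $I=\fr k\otimes\Lambda(1)$ for a simple Lie algebra $\fr k$, and $T$ is the adjoint module of $I_{(0)}=\fr k$. Here $B$ is $\fr k^\xi=I\rtimes\bC\partial_\xi$ or $I\rtimes W(1)$.
\item[{\rm (c)}] $I=I_{-1}\oplus I_0\oplus I_1$ is simple and $I_{(0)}=I_0\oplus I_1$. Either $I=\fr{sl}(p|q)$ or $\fr{psl}(p|p)$, with $T=\bC^p\otimes\bC^q$; or $I=\fr{osp}(2|n)$, with $T=\bC^n$; or $I=\fr{spe}(k)$, $k\geq3$, with $T=S^2\bC^k$ or $\bigwedge^2\bC^k$.
\item[{\rm (d)}] $I_{(0)}=I\ev$ and $T=I\od$. Either $I$ is $\fr{osp}(m|2k)$ with $m\ne2$, $D(2,1;\alpha)$, $G(3)$, $F(4)$ or $\fr{psq}(k)$ with $k\geq3$; or $I=\fr{psl}(2|2)$ and $B=\Der I$.
\item[{\rm (e)}] $I$ is of Cartan type, with its standard action.
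\end{enumerate}
Except in case {\rm (a)}, $B$ embeds in $\Der I$.
\end{pro}
\begin{proof}
Let $I$ be a minimal ideal. By transitivity of $B$ we have $\gr_{-1}I\ne0$, so $I$ is transitive. Looking at leading terms, the centralizer of a transitive subalgebra meets $W_{(0)}$ trivially, so it is odd and abelian. If $I$ is abelian, it is therefore spanned by the $\partial_i$ in suitable coordinates, and its normalizer is $T\rtimes\fr{gl}(T)$.

Let $I$ be nonabelian. Its centralizer in $B$ is zero, for otherwise it would be a transitive ideal centralized by $I$. By the theorem of Kac and Cheng on differentiably simple superalgebras \cite{Ch}, $I=\fr k\otimes\Lambda(m)$ with $\fr k$ simple, $B\subseteq(\Der\fr k\otimes\Lambda(m))\rtimes W(m)$, and the image of $B$ in $W(m)$ is transitive. As $B=I+B_{(0)}$, so is the image of $B_{(0)}$.

Suppose $m\ge1$, and filter $I$ by the degree in $\Lambda(m)$. The graded algebra of $I_{(0)}$ contains $I\ev$ and is stable under the $m$ partial derivatives. So it contains $\fr k\otimes\Lambda^j(m)$ for $j<m$. If $m\ge2$ or $\fr k\od\ne0$, it is then all of $I$, which is absurd. This leaves (b).

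Suppose that $I$ is simple classical. Then $I_{(0)}$ is the sum of $I\ev$ and a proper submodule of $I\od$. If the submodule is nonzero we get (c). If it is zero, $B\ev$ is irreducible on $I\od$, and the list of derivations gives (d).

Finally let $I$ be of Cartan type, and give $I$ and $\Der I$ their standard filtrations. If $B_{(0)}$ is not contained in the standard isotropy subalgebra, then the graded algebra of $I_{(0)}\supseteq I\ev+[B_{(0)},I\ev]$ contains the components of degrees $-1$, $0$ and $2$. These generate $\gr I$, a contradiction. As $B_{(0)}$ is maximal in $B$, we get (e).
\end{proof}

\begin{lemma}\label{le:int}
Let $x\notin W_{(0)}$ be odd, with $[x,x]=0$. If $x$ kills a volume form $\omega$ and $f\in\Lambda$, then $\int f\omega=0$.
\end{lemma}
\begin{proof}
Choose an odd $g$ with $x(g)$ invertible, and put $\theta=g/x(g)$. Then $x(\theta)=1$, so $f\omega$ is the Lie derivative of $\theta f\omega$.
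\end{proof}

\section{Maximal subalgebras of $W(n)$, $S(n)$ and $\tilde S(n)$.}

\subsection{$B$ is intransitive, or $B'\ne A$.}

We first bring a volume form $\omega=fv$ to a normal form. Rescaling $\xi_n$, we may assume that $f(0)=1$. Let $u\neq1$ be an even monomial not containing $\xi_i$. The substitution $\xi_i\mapsto\xi_i(1+cu)$ multiplies $v$ by $1-cu$. So it removes $u$ from $f$, changing otherwise only terms of higher degree.

These substitutions preserve the ideals $J_k=(\xi_{k+1},\dots,\xi_n)$. Hence a coordinate ideal can be made equal to some $J_k$ while $\omega$ becomes a multiple of $v$, if $\int\omega=0$, or of $(1+\xi_1\cdots\xi_n)v$, if $\int\omega\ne0$.

Next let a transitive $B$ kill $\omega$ and preserve $\Lambda(b)=\Lambda(\xi_1,\dots,\xi_b)$. Using only indices $i>b$ we reach $\omega=(1+g\,\xi_{b+1}\cdots\xi_n)v$ with $g\in\Lambda(b)$. So $\omega$ is determined, up to automorphisms fixing $\Lambda(b)$, by its integral $\omega_b$ with respect to $\xi_{b+1},\dots,\xi_n$. Since $\omega_b$ is $B$-invariant, either it is zero, or $g(0)\ne0$ and $n-b$ is even.

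In the first case $\omega=v$. In the second we may take $\omega$ to be the product of $\omega_b$ and the form defining $\tilde S(n-b)$, with $\omega_b$ in normal form. Then $\int\omega=\int\omega_b$, and the stabilizer of $\Lambda(b)$ in the annihilator of $\omega$ is
\begin{equation}\label{eq:tw}
\begin{split}
&(\Lambda(b)\otimes\tilde S(n-b))\rtimes S(b)\subset S(n),\quad\text{or}\\
&(\Lambda(b)\otimes\tilde S(n-b))\rtimes\tilde S(b)\subset\tilde S(n).
\end{split}
\end{equation}

\begin{pro}\label{pr:WSred}
Up to conjugacy, the nonprimitive maximal subalgebras of $L=W(n)$, $S(n)$ or $\tilde S(n)$ are:
\begin{enumerate}
\item[{\rm (i)}] the stabilizers of $J_k$, $0\le k<n$;
\item[{\rm (ii)}] for $W(n)$ and $S(n)$, the stabilizers of $\Lambda(b)$, $0<b<n$;
\item[{\rm (iii)}] for $S(n)$ and $\tilde S(n)$, the subalgebras \eqref{eq:tw}, with $0<b<n$ and $n-b$ even.
\end{enumerate}
\end{pro}
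\begin{proof}
It remains to prove maximality. Let $M$ be one of these and $M\subsetneq B\subseteq L$.

In (i), $\gr_0M$ is the stabilizer in $\gr_0L$ of $T_1=\gr_{-1}M$. So $B$ is transitive by Lemma \ref{le:red}. The divergence free field $\xi_1(\xi_n\partial_n-\xi_2\partial_2)$ lies in $M$, whence $\xi_1\partial_n\in\gr_0B$. This moves $T_1$ if $k>0$. So $\gr_0B=\gr_0L$ in any case.

In (ii) and (iii), $M$ is transitive, and $\gr_0M$ contains $\fr{sl}_b\oplus\fr{sl}_{n-b}$ and the $\xi_i\partial_j$ with $i\le b<j$. By Lemma \ref{le:red}, $\gr_0B$ moves the span of $\partial_{b+1},\dots,\partial_n$. So again $\gr_0B=\gr_0L$. Here $M$ contains the divergence free field $\xi_1\xi_{n-1}\partial_n$.

In all cases $\gr_1B\supseteq\gr_1S(n)$. If $L=W(n)$, then $M$ also contains $\xi_1\xi_n\partial_n$, so $\gr_1B=\gr_1L$. Hence $B=L$.
\end{proof}

\subsection{$B$ is transitive and $B'=A$.}

\begin{theo}\label{th:WS}
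Up to conjugacy, the maximal subalgebras of $W(n)$, $S(n)$ and $\tilde S(n)$ are those of Proposition \ref{pr:WSred} and the following ones, embedded as in Proposition \ref{pr:prim}.
\begin{enumerate}
\item[{\rm (i)}] In $W(n)$: $S(n)\oplus\bC\sum\xi_i\partial_i$; $\fr{sl}(p|q)$ for $pq=n$, $1\le p<q$; and, for even $n$, $\tilde S(n)$ and $\fr{osp}(2|n)$.
\item[{\rm (ii)}] In $S(n)$: $T\rtimes\fr{sl}_n$, $\tilde H(n)$, and
\[
\begin{array}{ll}
\fr{psl}(p|p)&n=p^2,\ p\ge3,\\
\fr{spe}(k)&n=\binom{k+1}2,\ k\ge3,\ \text{ or }\ n=\binom k2,\ k\ge5,\\
\fr{osp}(m|2k)&n=2mk,\ m\ge3,\ m\ne2k,\\
D(2,1;\alpha),\ \Der\fr{psl}(2|2)&n=8,\\
G(3)&n=14,\\
F(4)&n=16.
\end{array}
\]
\item[{\rm (iii)}] In $\tilde S(n)$: $\fr{osp}(1|n)$.
\end{enumerate}
\end{theo}
\begin{proof}
A subalgebra containing a primitive one is primitive. So it suffices to show that each proper primitive $B$ lies in a listed subalgebra, and that there are no proper inclusions among conjugates of those. Isomorphic pairs $(B,B_{(0)})$ are conjugate, by Theorem \ref{th:real} and the uniqueness of the invariant volume form. Let $I$ be as in Proposition \ref{pr:prim}.

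\smallskip
\noindent\textbf{(i)}\quad If $\gr_0I\subseteq\fr{sl}(T)$, then $B$ preserves the line spanned by the invariant volume form of $I$. Lie derivatives have integral zero, so $B$ lies in a conjugate of $S(n)\oplus\bC\sum\xi_i\partial_i$ or of $\tilde S(n)$. Neither of these contains a conjugate of the other, since $\tilde S(n)$ is perfect and its volume form has nonzero integral.

Otherwise $B=I$ is $\fr{sl}(p|q)$ with $p\ne q$, or $\fr{osp}(2|n)$. These are perfect and kill no volume form, so they lie in neither of the first two. They are generated by an odd part of dimension $2n$, while the first two have a larger odd part. So there are no inclusions.

\smallskip
\noindent\textbf{(iii)}\quad Unless $I$ is $\fr{osp}(1|n)$ or $\tilde S(n)$, it contains an element $x$ as in Lemma \ref{le:int}, and any invariant volume form has integral zero. For $I=\fr{osp}(1|n)$, complete reducibility gives $\Lambda=\bC\oplus I\Lambda$. The nonzero functional $f\mapsto\int f\omega$ kills $I\Lambda$, so $\int\omega\ne0$. Thus $\fr{osp}(1|n)$ is the only proper primitive subalgebra of $\tilde S(n)$. The same argument shows that all the subalgebras in (ii) do lie in $S(n)$.

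\smallskip
\noindent\textbf{(ii)}\quad Here $B$ contains no grading derivation. In case (a), $B\subseteq T\rtimes\fr{sl}_n$. If $T$ is an orthogonal $\gr_0B$-module, then $B$ lies in a conjugate of $\tilde H(n)$. This covers case (b), $\fr{psq}(k)$, $H(n)$, $\fr{psl}(2|2)$ with $n=4$, and $\fr{spe}(4)$ with $n=6$. Next, $\fr{osp}(2k|2k)$ is a transitive subalgebra of $\fr{psl}(2k|2k)$. What is left is the displayed table.

The subalgebra $T\rtimes\fr{sl}_n$ is the only listed one with $\gr_0=\fr{sl}_n$, and the only one with abelian odd part. The subalgebra $\tilde H(n)$ is the only one with $\gr_2\ne0$, and the only one for which $T$ is orthogonal. So these two take part in no inclusion. Suppose that $B\subsetneq M$, with both in the table.

If $M$ is of type (d), then $\dim M\od=n$, so $B\od=M\od$. This forces $B=M$.

If $M=\fr{psl}(p|p)$, then $T$ is a tensor product of two $\gr_0B$-modules of dimension $p$. An irreducible module for a simple Lie algebra is never a product of two nontrivial ones. So the tensor factors of $T$ belonging to the simple ideals of $\gr_0B$ fall in two groups, each of dimension $p$. The table leaves only $B=M$.

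If $M=\fr{spe}(k)$, then $\gr_0B\subset\fr{sl}_k$ is irreducible on $S^2\bC^k$ or $\bigwedge^2\bC^k$. So $\bC^k$ is irreducible and not a tensor product, and $\gr_0B$ is simple. Comparing the values of $n$, we get $B=\fr{spe}(k-1)$. But $\fr{sl}_{k-1}$ has no irreducible module of dimension $k$ when $k-1\ge3$.
\end{proof}

\section{Maximal subalgebras of $H(n)$.}

We use coordinates $p_i,q_i,\xi_j,\eta_k$ with $\{p_i,q_i\}=\{\xi_j,\xi_j\}=\{\eta_k,\eta_k\}=1$ and the other brackets zero. There are $a$ pairs $p_i,q_i$, $m$ elements $\xi_j$ and $l$ elements $\eta_k$. A span of monomials stands for the subalgebra of $H(n)$ obtained by discarding the constants and the monomial of degree $n$. The Poincar\'e lemma will be used in this form: if $\{q_i,g_j\}+\{q_j,g_i\}=0$ for all $i,j$, then $g_i=\{q_i,g\}$ for some $g$.

\subsection{$B$ is intransitive.}

Let $J$ be the ideal of Lemma \ref{le:red}. After a linear change of coordinates, it is generated by elements $q_i+g_i$ and $\eta_k+g'_k$, where $g_i,g'_k\in\Lambda(p,\xi)$ are odd of order at least $d\ge3$. The bracket induces a $B$-invariant form on $J/J^2$. By Theorem \ref{th:real}, its radical is a direct summand of rank $a$. So, in the Gram matrix of our generators, the Schur complement of the invertible block of size $l$ vanishes.

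In degree $d-1$ this says that $\{q_i,\bar g_j\}+\{q_j,\bar g_i\}=0$, where the bar denotes the component of degree $d$. So $\bar g_i=\{q_i,g\}$ with $g\in\Lambda(p,\xi)$ of degree $d+1$. The Poisson automorphism $\exp\ad(g+\sum\eta_k\bar g'_k)$ takes $J$ to an ideal of the same form with a larger $d$. We may thus assume that $J=(q,\eta)$. Its stabilizer is
\[
M_{a,m,l}=\Lambda(\xi)+(q)+(\eta)^2,\qquad 2a+m+l=n,\quad m<n.
\]

\begin{lemma}\label{le:M}
$M_{a,m,l}$ is maximal if and only if $l\ne1,2$.
\end{lemma}
\begin{proof}
For $l=1$ it lies in the proper subalgebra $M_{a,m,1}+\bC\eta_1$. For $l=2$, an isotropic basis of the span of the $\eta_k$ shows that it lies in $M_{a+1,m,0}$.

Let $l\ne1,2$ and $M_{a,m,l}\subsetneq B$. Passing to $\gr B$, we may assume that $B$ is graded. By Lemma \ref{le:red}, $B$ contains a nonzero linear combination of the $p_i$ and $\eta_k$.

If $l\ge3$, brackets with the $q_i\eta_k$ and $\eta_j\eta_k$ put every $\eta_k$ in $B$. Each monomial of degree at most one in the $\eta_k$ is an iterated derivative of one of degree two in them. So $B=H(n)$.

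If $l=0$, brackets with the $p_iq_j$ put every $p_i$ in $B$. A monomial $u$ without any $q_i$ equals $\{p_1,q_1u\}$. So it lies in $B$, except possibly when $a=1$ and $u=p_1\xi_1\cdots\xi_m$. In that case $u=\pm\{p_1q_1\xi_1,p_1\xi_2\cdots\xi_m\}\in B$.
\end{proof}

\subsection{$B$ is transitive and $B'\ne A$.}

Now $B'$ is closed under the orthogonal involution of $A$. So a minimal invariant subspace $T_1$ is nondegenerate or totally isotropic. These are the two cases of \cite[Section 5.2]{ELS}.

In the first case, Lemma \ref{le:red} applied to $T_1$ and $T_1^\perp$ gives two invariant coordinate subalgebras whose tensor product is $\Lambda$. The pairing of their differentials by the Poisson tensor is invariant and vanishes at the origin, so it is zero. Each subalgebra is then the centralizer of the other, and so is closed under the bracket. By Darboux's theorem, $B$ lies in a conjugate of
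\[
N_m=\Lambda(\xi)+\Lambda(\eta),\qquad m+l=n,\quad 1\le m\le l.
\]

In the second case, the subalgebra attached to $T_1^\perp$ has zero bracket, for the same reason. Write its generators as $q_i+g_i$, with $g_i$ of order at least $d\geq3$. As before $\bar g_i=\{q_i,g\}$, and $\exp\ad g$ increases $d$. So the subalgebra may be taken to be $\Lambda(q)$, whose stabilizer is
\[
P_a=\Lambda(q,\eta)+\textstyle\sum_i\Lambda(q)p_i,\qquad 2a+l=n,\quad a\ge1.
\]

\begin{lemma}\label{le:NP}
$N_m$ is maximal if and only if $m\ne2$, and $P_a$ is maximal if and only if $n-2a\ne2$.
\end{lemma}
\begin{proof}
An isotropic basis of the nondegenerate plane gives $N_2\subsetneq P_1$, and $P_a\subsetneq P_{a+1}$ if $n-2a=2$. Let $M$ be any of the others, and $M\subsetneq B$. Then $\gr_0M$ is the stabilizer of $T_1$, and is maximal in $\fr{so}_n$. So $\gr_0B=\fr{so}_n$ by Lemma \ref{le:red}.

Also $\gr_1M\ne0$. For $n=6$ it contains either $\eta_1\eta_2\eta_3$, or both $q_1q_2q_3$ and $q_1q_2p_3$, so it lies in neither half of $\Lambda^3$. Hence $\gr_1B=\Lambda^3$ and $B=H(n)$.
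\end{proof}

\subsection{$B$ is transitive and $B'=A$.}

Here $T$ is an orthogonal module. By Proposition \ref{pr:prim}, a proper $B$ lies in $T\rtimes\fr{so}_n$, in $\fr k^\xi$ with $n=\dim\fr k$, in $\fr{spe}(4)$ with $n=6$, or in $\fr{pq}(k)$ with $n=k^2-1$. Each of these preserves a Poisson bracket, unique up to a scalar. So each gives one class of subalgebras of $\tilde H(n)$. The first three have Hamiltonians of degree at most three, and so lie in $H(n)$.

The last one lies in $H(n)$ too. This is clear for its perfect ideal $\fr{psq}(k)$. Let $x$ and $y$ be the odd matrix units in positions $(1,2)$ and $(3,3)$, and let $f$ be the odd Hamiltonian of $y$. Since $[x,y]=0$, the function $x(f)$ is constant. Its value is the scalar product of $x$ and $y$ in $T\cong\fr{sl}_k$, which is zero. Lemma \ref{le:int} gives $\int fv=0$, and $\fr{pq}(k)=\fr{psq}(k)+\bC y$.

All the subalgebras $\fr k^\xi$ and $\fr{pq}(k)$ have dimension $n|n+1$. So none of them properly contains another, or is comparable with $T\rtimes\fr{so}_n$. They do not occur for $n=6$, where $T\rtimes\fr{so}_6\subset\fr{spe}(4)$. Together with Lemmas \ref{le:M} and \ref{le:NP}, this proves:

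\begin{theo}\label{th:H}
Up to conjugacy, the maximal subalgebras of $H(n)$, $n\ge5$, are:
\begin{enumerate}
\item[{\rm (i)}] $M_{a,m,l}$, with $2a+m+l=n$, $m<n$ and $l\ne1,2$;
\item[{\rm (ii)}] $N_m$, with $1\le m\le n/2$ and $m\ne2$;
\item[{\rm (iii)}] $P_a$, with $1\le a\le n/2$ and $2a\ne n-2$;
\item[{\rm (iv)}] $T\rtimes\fr{so}_n$ if $n\ne6$, and $\fr{spe}(4)$ if $n=6$;
\item[{\rm (v)}] $\fr k^\xi$, for each simple Lie algebra $\fr k$ of dimension $n$;
\item[{\rm (vi)}] $\fr{pq}(k)$, if $n=k^2-1$.
\end{enumerate}
\end{theo}

\begin{coro}
Among the simple Lie superalgebras of exceptional or Cartan type, $S(8)$ is the only one with infinitely many conjugacy classes of maximal subalgebras.
\end{coro}

Lemma \ref{le:red}(ii) fails once there are even variables, as the contact structures show. So the rest of the second problem in \cite{LS} needs other tools.

\medskip

\noindent\textbf{Question:} Which infinite dimensional simple Lie superalgebras of vector fields contain a continuous family of pairwise nonisomorphic transitive maximal subalgebras?

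\end{document}
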